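\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\hS}{\widehat{\mathcal S}}

\title{Cross-intersecting families with restricted conditions:\\ maximum weighted sums for all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF\subseteq\binom{[n]}{k_1}$ and $\cG\subseteq\binom{[n]}{k_2}$ be cross-intersecting, where $\cF$ is $t$-intersecting and contains every $k_1$-set with at least $r$ elements in $[m]$. Jia, Xiang, Xiao and Zhang found the maximum of $|\cF|+|\cG|$ for $k_1-t<k_2<k_1$ and $n\ge 2k_2+t$. We find it for all values of the six parameters. We also allow several conditions of this kind on $\cF$, and a non-uniform family $\cG$ with arbitrary non-negative weights on its levels. For $n>2k_1-t$, the maximum is attained by the prescribed family or by a truncated Ahlswede--Khachatrian family. For a single condition and $n\ge 2k_1-t+2$, we list all extremal families. The proof compresses lattice walks to zigzags and then applies a reflection.
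\end{abstract}

\section{Introduction}

We write $[a,b]$ for the set of integers between $a$ and $b$, put $[n]=[1,n]$, and let $\binom Xk$ be the family of $k$-element subsets of $X$. A family is \emph{$t$-intersecting} if any two of its members share at least $t$ elements. Families $\cF$ and $\cG$ are \emph{cross-intersecting} if every member of $\cF$ meets every member of $\cG$. For fixed $n$ and $k$, let
\[
\cT(m,r)=\Big\{F\in\binom{[n]}k:|F\cap[m]|\ge r\Big\}.
\]
The problem of finding the largest $t$-intersecting family was raised by Erd\H os, Ko and Rado \cite{EKR} and settled by Ahlswede and Khachatrian.

\begin{theorem}[\cite{AK}]\label{thm:AK}
For $n>2k-t$, one of the families $\cT(t+2i,t+i)$, $0\le i\le k-t$, is a largest $t$-intersecting subfamily of $\binom{[n]}k$.
\end{theorem}

Intersecting families that must contain a given $\cT(m,r)$ were studied in \cite{LCHL,WZ}, and Frankl \cite{F20} found the largest size in the clique case $r=k$. Frankl \cite{F16} also conjectured a bound on $|\cF|+|\cG|$ for cross-intersecting $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}{k-t+1}$, where $\cF$ is $t$-intersecting and contains a clique. Wu, Feng and Li \cite{WFL} proved this conjecture, together with a variant for $t=1$ in which $\cG$ has larger uniformity. Jia, Xiang, Xiao and Zhang then replaced the clique by $\cT(m,r)$.

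\begin{theorem}[\cite{JXXZ}]\label{thm:J}
Let $k=k_1\ge r\ge t$, $m\ge r$, $2r\ge m+t$, $r+k_2>m$, $k_1-t<k_2<k_1$ and $n\ge2k_2+t$. If $\cF\subseteq\binom{[n]}{k_1}$ and $\cG\subseteq\binom{[n]}{k_2}$ are cross-intersecting, and $\cF\supseteq\cT(m,r)$ is $t$-intersecting, then
\begin{equation}\label{eq:J}
|\cF|+|\cG|\le|\cT(m,r)|+\Big|\Big\{G\in\binom{[n]}{k_2}:|G\cap[m]|>m-r\Big\}\Big|.
\end{equation}
\end{theorem}

They also determined the cases of equality. We remove the restrictions on the parameters, and we do so for a more general problem. For $\cF\subseteq\binom{[n]}k$ and $0\le\ell\le n-k$, let $\cF^\perp_\ell$ consist of the $\ell$-subsets of $[n]$ that meet all members of $\cF$. Larger sets meet every $k$-set and can be ignored. Given real weights $c_\ell\ge0$, put
\[
\Phi(\cF)=|\cF|+\sum_{\ell=0}^{n-k}c_\ell\,|\cF^\perp_\ell|.
\]
The problem of Theorem~\ref{thm:J} is the case in which $c_{k_2}=1$ and the other weights vanish. For any list of pairs $(m_\nu,r_\nu)$ with $1\le r_\nu\le\min\{k,m_\nu\}$ and $m_\nu\le n$, define
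\[
\cT=\bigcup_\nu\cT(m_\nu,r_\nu),\qquad
\cT^*=\bigcap_\nu\cT(m_\nu,m_\nu-r_\nu+t),\qquad
\cF_i=\cT\cup\big(\cT^*\cap\cT(t+2i,t+i)\big).
\]
Call $\cF\subseteq\binom{[n]}k$ \emph{feasible} if it is $t$-intersecting and contains $\cT$, and \emph{extremal} if it maximizes $\Phi$ among feasible families. If $\cT$ is $t$-intersecting, then every $\cF_i$ is feasible.

\begin{theorem}\label{thm:main}
Let $n\ge k\ge t\ge1$, let the weights $c_\ell\ge0$ be arbitrary, and let $\cT$ be $t$-intersecting. The maximum of $\Phi$ over all feasible families equals
\[
\max\{\Phi(\cT),\Phi(\cF_0),\Phi(\cF_1),\dots,\Phi(\cF_{k-t})\}
\]
if $n>2k-t$, and equals $\max\{\Phi(\cT),\binom nk\}$ if $n\le2k-t$.
\end{theorem}

These numbers are explicit. For example, if $\cT=\cT(m,r)$, then an $\ell$-set $G$ lies in $(\cF_i)^\perp_\ell$ exactly when $|G\cap[m]|>m-r$ and at least one of $|G\cap[m]|>r-t$ and $|G\cap[t+2i]|>i$ holds.

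\begin{theorem}\label{thm:char}
In Theorem~\ref{thm:main}, let $\cT=\cT(m,r)$, $n\ge2k-t+2$ and $c_{n-k}<1$. Then every extremal family $\cF$ has one of the following forms.
\begin{enumerate}[(a)]
\item Up to a permutation of $[n]$, $\cF$ is one of $\cT,\cF_0,\dots,\cF_{k-t}$.
\item $2r=m+t+1$ and $\cF=\cT\cup\{F\in\binom{[n]}k:F\cap[m]\in\cP\}$ for a $t$-intersecting family $\cP\subseteq\binom{[m]}{r-1}$.
\end{enumerate}
\end{theorem}

A family of type (b) has $\Phi(\cF)=\Phi(\cT)+\Delta|\cP|$, where
\[
\Delta=\binom{n-m}{k-r+1}-\sum_\ell c_\ell\binom{n-m}{\ell-m+r-1}.
\]
So the extremal families can be read off by comparing explicit values. The bound on $n$ in Theorem~\ref{thm:char} cannot be lowered in general: for $t=1$, $n=2k$ and zero weights, every maximal intersecting family containing $\cT$ is extremal.

For the inequality \eqref{eq:J} itself we obtain the following range.

\begin{corollary}\label{cor}
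Theorem~\ref{thm:J} remains true if its conditions on $k_2$ and $n$ are replaced by $k_2>k_1-t$ and $n\ge k_1+k_2$. For $n>k_1+k_2$, equality holds in \eqref{eq:J} if and only if $\cG=\cF^\perp_{k_2}$ and either $\cF=\cT(m,r)$, or $k_2=k_1-t+1$ and $\cF$ is of type (b). If instead $k_2\le k_1-t$, then \eqref{eq:J} fails whenever $2r=m+t+1$ and $n\ge2k_1-t+2$.
\end{corollary}

With $\cT=\emptyset$ and zero weights, Theorem~\ref{thm:main} is Theorem~\ref{thm:AK}, which our proof does not use. A short proof of Theorem~\ref{thm:AK} that also covers multiple intersections was recently given by Kupavskii and Shubin \cite{KS}. We do not know whether Theorem~\ref{thm:main} extends to cross-$s$-intersecting pairs with $s\ge2$.

\medskip
\noindent\textbf{Proof Overview and New Techniques.}
We encode sets as lattice walks, following Frankl \cite{F78,F87}, who also used the reflection principle in this setting. The condition $\cF\supseteq\cT$ confines the undecided walks to a symmetric corridor. As in the generating set method \cite{AK}, we compare an optimal family with two opposite modifications. Ours move one corner of each walk towards the axis or away from it, and they reduce the problem to families that depend only on the signs of a walk. For those families, we reflect between the first and the last zero and apply Daykin's inequality \cite{D}. This shows that a single sign suffices. The shifts are undone by a connectivity argument of the kind used in \cite{AK}.

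\medskip
\noindent\textbf{Paper Organization.}
Section~\ref{sec:pre} sets up the walks and states two key lemmas, which are proved in Section~\ref{sec:lem}. Section~\ref{sec:main} proves the main results. Two technical facts are left to the Appendix.

\section{Preliminary Results}\label{sec:pre}

\subsection{Shifting and Walks}

For $x<y$, the shift $s_{x,y}$ replaces $y$ by $x$ in each member of a family that contains $y$ but not $x$, unless the resulting set is already present. Shifts preserve sizes, $t$-intersection and cross-intersection, and they fix $\cT$. Hence they preserve feasibility and do not decrease $\Phi$. Repeated shifting ends in a \emph{left-compressed} family, that is, one fixed by all shifts. We use two standard facts about a left-compressed family $\cF\subseteq\binom{[n]}k$; see \cite{F87}.
\begin{enumerate}
\item[(F1)] If $F\in\cF$ and a $k$-set $F'$ satisfies $|F'\cap[j]|\ge|F\cap[j]|$ for all $j$, then $F'\in\cF$.
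\item[(F2)] If $\cF$ is $t$-intersecting and $F,F'\in\cF$, then $|F\cap[j]|+|F'\cap[j]|\ge j+t$ for some $j$.
\end{enumerate}

We have $|\cF^\perp_{n-k}|=\binom nk-|\cF|$. If $c_{n-k}\ge1$, then adding sets never increases $\Phi$, so $\cT$ is extremal. Otherwise we may subtract a constant from $\Phi$ and divide by $1-c_{n-k}$. We therefore assume $c_{n-k}=0$. Except at the end of Section~\ref{sec:max}, we also assume $n>2k-t$.

Every feasible family lies in $\cT^*$. Indeed, if $|F\cap[m_\nu]|<m_\nu-r_\nu+t$, then some $r_\nu$-subset of $[m_\nu]$ meets $F$ in fewer than $t$ points. Extend it to a $k$-set, using points outside $F$ first. This member of $\cT$ meets $F$ in at most $\max\{t-1,2k-n\}<t$ points.

Since $\binom{[n]}k$ is not $t$-intersecting, some $k$-set has exactly $r_\nu$ points in $[m_\nu]$. It lies in $\cT\subseteq\cT^*$, and so
\[
h_\nu:=2r_\nu-m_\nu-t+1\ge1\qquad\text{and}\qquad t\le m_\nu\le2k-t.
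\]
If some $h_\nu=1$, then $\cT^*=\cT$ is the only feasible family. So we assume $h_\nu\ge2$ for all $\nu$. When there is only one pair $(m,r)$, we write $h$ for $h_\nu$.

A \emph{walk} on an interval of $[0,n]$ is an integer sequence $(z_j)$ with steps $\pm1$ such that $z_j\equiv j+t-1\pmod2$, and $|z_{m_\nu}|<h_\nu$ for every $m_\nu$ in the interval. Heights at time $j$ are always taken with this parity. Walks are ordered pointwise. They are closed under negation and under pointwise maximum and minimum. For $X\subseteq[n]$, put
\[
z_j(X)=2|X\cap[j]|-j-t+1\qquad(0\le j\le n).
\]
The sequence $z(X)$ is a walk if and only if $m_\nu-r_\nu+t\le|X\cap[m_\nu]|<r_\nu$ for all $\nu$. If $|X|=k$, it runs from $1-t$ to
\[
a:=2k-n-t+1\le0 .
\]
A walk on $[0,n]$ with these two ends is called a \emph{$k$-walk}.

A walk ending at time $n$ has \emph{weight} $1$ if $z_n=a$, weight $-c_\ell$ if $z_n=n-2\ell-t+1$ with $0\le\ell<n-k$, and weight $0$ otherwise. Negative weights occur only when $z_n>a$. Let $\Omega$ be the set of walks on $[0,n]$ with $|z_0|=t-1$. For $\cU\subseteq\Omega$, let $w(\cU)$ be the total weight of those members of $\cU$ that start at $1-t$.

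We call $\cU$ \emph{admissible} if it is an up-set of $\Omega$ and there is no $z$ with $z,-z\in\cU$. We call it \emph{optimal} if it maximizes $w$ among admissible sets. Let
\[
J=\{t,t+2,\dots,2k-t\},\qquad \cZ_\tau=\{z\in\Omega:z_\tau>0\}\quad(\tau\in J).
\]
Heights at times in $J$ are odd, and each $\cZ_\tau$ is admissible.

\begin{lemma}\label{lem:code}
Let $\cF$ be feasible and left-compressed, and put $\cU(\cF)=\{z\in\Omega:z\ge z(F)\text{ for some }F\in\cF\}$. Then $\cU(\cF)$ is admissible, its $k$-walks are the $z(F)$ with $F\in\cF\setminus\cT$, and $\Phi(\cF)=\Phi(\cT)+w(\cU(\cF))$. Moreover, $\Phi(\cF_i)=\Phi(\cT)+w(\cZ_{t+2i})$.
\end{lemma}

\begin{proof}
If $z\ge z(F)$ and $-z\ge z(F')$, then $z(F)+z(F')\le0$, contrary to (F2). So $\cU(\cF)$ is admissible.

Let $|X|\ge k$. By (F1), the following are equivalent: $X$ contains a member of $\cF$; $z(X)\ge z(F)$ for some $F\in\cF$; the $k$ smallest elements of $X$ form a member of $\cF$. As $\cF\subseteq\cT^*$, it follows that $z(X)\in\cU(\cF)$ if and only if $X$ contains a member of $\cF$ and no member of $\cT$. For $|X|=k$ this means $X\in\cF\setminus\cT$. For $|X|=n-\ell$ it means $[n]\setminus X\in\cT_\ell^\perp\setminus\cF_\ell^\perp$. This gives the formula for $\Phi(\cF)$. Finally, if $z(X)$ is a walk, then the $k$ smallest elements of $X$ form a member of $\cF_i$ exactly when $z_{t+2i}(X)>0$.
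\end{proof}

\subsection{A Correlation Inequality}

Let $\Omega_j(y)$ be the set of walks on $[j,n]$ with $z_j=y$, and let $D_j(y)$ be its total weight. Let $P_j(y)$ consist of its members that end at $a$, and put $p_j(y)=|P_j(y)|$. The heights $0,\pm1$ are allowed at all times, and there is no restriction after time $2k-t$. Hence $p_j(1)$, $p_j(-1)$ and $p_{j-1}(0)$ are positive for $j\in J$.

\begin{lemma}\label{lem:corr}
Let $y\le y'$ and $p_j(y)>0$. Every up-set $\mathcal V$ of $\Omega_j(y')$ has total weight at most
\[
\frac{|\mathcal V\cap P_j(y')|}{p_j(y)}\,D_j(y).
\]
In particular, $p_j(y)D_j(y')\le p_j(y')D_j(y)$.
\end{lemma}

\begin{proof}
Daykin's inequality \cite{D} states that $|A||B|\le|A\vee B||A\wedge B|$ for subsets $A,B$ of a finite distributive lattice. Fix $b>a$. Take $A=\mathcal V\cap P_j(y')$, and let $B$ consist of the members of $\Omega_j(y)$ that end at $b$. Then $A\wedge B\subseteq P_j(y)$, and $A\vee B$ consists of members of $\mathcal V$ that end at $b$. So at least $|A||B|/p_j(y)$ members of $\mathcal V$ end at $b$. Multiply by the non-positive weight attached to $b$, sum over $b$, and add $|A|$.
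\end{proof}

Call $j\in J$ \emph{good} if $D_{j-1}(0)=D_j(1)+D_j(-1)$ is positive. For the equality cases we use the condition
\begin{equation}\tag{S}
\cT=\cT(m,r),\qquad h\ge3,\qquad n\ge2k-t+2 .
\end{equation}

\begin{lemma}\label{lem:good}
\begin{enumerate}[(i)]
\item If $j\in J$ is not good, then $D_j(y)\le0$ for all $y>0$. Under {\rm(S)} we also have $D_j(1)<0$.
\item The good elements form an interval of $J$, possibly empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $D_j(1)>0$, then $D_j(-1)>0$ by Lemma~\ref{lem:corr}, and $j$ is good. Hence $D_j(1)\le0$, and Lemma~\ref{lem:corr} gives $D_j(y)\le0$ for $y\ge1$. The strict inequality is Lemma~\ref{lem:strict} of the Appendix.

(ii) For $0\le j\le n$ and $y\ge0$, put $E_j(y)=D_j(y)+D_j(-y)$, and let $U_j=\{y\ge0:E_j(y)>0\}$. For $j<n$ we have
\[
E_j(y)=E_{j+1}(|y-1|)+E_{j+1}(y+1)
\]
if the height $y$ is allowed at time $j$, and $E_j(y)=0$ otherwise. The allowed heights form an initial segment, and $U_n\subseteq\{-a\}$. If $U_{j+1}$ is empty, so is $U_j$. If $U_{j+1}$ consists of the heights from $y_1$ to $y_2$, then $U_j$ lies in $[y_1-1,y_2+1]$ and contains all allowed heights in $[y_1+1,y_2-1]$. Thus every $U_j$ is an interval of heights.

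Say that $U_j$ is \emph{grounded} if it contains $0$ or $1$. If $1\in U_{j+1}$, then $0\in U_j$. If $0,2\in U_{j+1}$, then $1\in U_j$. If $U_{j+1}=\{0\}$, then $U_j\subseteq\{1\}$. So as $j$ decreases, a grounded $U_j$ stays grounded until it becomes empty, and then it stays empty. An element $j\in J$ is good exactly when $U_j$ is grounded, and (ii) follows.
\end{proof}

\subsection{Zigzags and Sign Families}

For $z\in\Omega$, let $\sigma(z)=\{j\in J:z_j>0\}$. For $\sigma\subseteq J$, the \emph{zigzag} $\zeta^\sigma$ is the following $k$-walk. It rises from $1-t$ to $0$ on $[0,t-1]$ and vanishes at the times $t-1,t+1,\dots,2k-t+1$. It equals $1$ on $\sigma$ and $-1$ on $J\setminus\sigma$. It falls from $0$ to $a$ on $[2k-t+1,n]$.

A \emph{sign family} is an intersecting up-set $\cS\subseteq2^J$; in particular $\emptyset\notin\cS$. It defines the admissible set $\hS=\{z\in\Omega:\sigma(z)\in\cS\}$. The next two lemmas carry the proof.

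\begin{lemma}\label{lem:sign}
If $\cU$ is optimal, then $\cS=\cS(\cU):=\{\sigma\subseteq J:\zeta^\sigma\in\cU\}$ is a sign family, and $\hS$ is optimal.
\end{lemma}

\begin{lemma}\label{lem:refl}
Let $\cS$ be a non-empty sign family, and let $e$ be the largest element that occurs in a minimal member of $\cS$.
\begin{enumerate}[(i)]
\item If $e$ is not good, then the smaller sign family $\cS'=\{\sigma:\sigma\setminus\{e\}\in\cS\}$ satisfies $w(\widehat{\cS'})\ge w(\hS)$. Under {\rm(S)} the inequality is strict.
\item If $e$ is good, then $w(\hS)\le\max\{0,w(\cZ_\tau)\}$ for some $\tau\in J$, where $\tau=1$ if $t=1$. Under {\rm(S)} the inequality is strict unless $\hS=\cZ_\tau$.
\end{enumerate}
\end{lemma}

\section{Proofs of Lemmas on Sign Families}\label{sec:lem}

\subsection{Moving Corners}\label{sec:corner}

Let $0<j<n$. A walk $z\in\Omega$ has a \emph{corner} at $j$ if $z_{j-1}=z_{j+1}=y\ne0$ and both heights $y\pm1$ are allowed at time $j$. In that case, $I_jz$ is obtained by setting $z_j$ to the one of $y\pm1$ nearer to $0$, and $O_jz$ by setting it to the farther one. Otherwise $I_jz=O_jz=z$. Both maps commute with negation, and they preserve the two ends and $\sigma(z)$.

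They also preserve the order. Let $z\le z'$. If the two walks agree at $j-1$ and at $j+1$, then they receive the same value at $j$ or are both unchanged. Otherwise $z_i+2\le z'_i$ for some $i\in\{j-1,j+1\}$. Then the new values at $j$ are at most $z_i+1$ and at least $z'_i-1$, respectively.

Consequently, the preimages $I_j^{-1}\cU$ and $O_j^{-1}\cU$ of an admissible set $\cU$ are admissible. The walks with a corner at $j$ split into pairs $\{I_jz,O_jz\}$ with equal ends. Counting over these pairs gives
\[
w(I_j^{-1}\cU)+w(O_j^{-1}\cU)=2w(\cU).
\]
Hence, \emph{if $\cU$ is optimal, then so are $I_j^{-1}\cU$ and $O_j^{-1}\cU$.}

Each change made by $I_j$ decreases $\sum_i|z_i|$. So for large $N$, the map $\pi=(I_1\cdots I_{n-1})^N$ sends every walk to one fixed by all $I_j$. If a $k$-walk $z$ is fixed by all $I_j$, then $|z|$ has no interior local maximum of height at least $2$. Suppose that $|z_j|\ge2$ for some $j\in[t-1,2k-t+1]$. Then $|z|$ increases from $j$ all the way to one end, so $|z_0|\ge j+2>t-1$ or $|z_n|\ge n-j+2>|a|$. Both are impossible, so $z$ is a zigzag. Thus
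\begin{equation}\label{eq:pi}
\pi z=\zeta^{\sigma(z)}\quad\text{for every $k$-walk }z.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
The zigzag $\zeta^\sigma$ increases with $\sigma$, and $\zeta^\sigma\le-\zeta^{\sigma'}$ whenever $\sigma\cap\sigma'=\emptyset$. So $\cS$ is a sign family.

The set $\pi^{-1}\cU$ is optimal, and by \eqref{eq:pi} it contains the same $k$-walks as $\hS$. Let $z\in\hS$ start at $1-t$ and end above $a$. Then $\min\{z,\zeta^{\sigma(z)}\}$ is a $k$-walk with the same signs on $J$ as $z$. It therefore lies in the up-set $\pi^{-1}\cU$, and so does $z$. Hence every walk that contributes negatively to $w(\hS)$ lies in $\pi^{-1}\cU$, and $w(\hS)\ge w(\pi^{-1}\cU)$.
\end{proof}

\subsection{Reflecting Between the First and the Last Zero}

\begin{proof}[Proof of Lemma~\ref{lem:refl}]
We consider only walks that start at $1-t$. Membership in $\hS$ depends only on $z_0,\dots,z_e$.

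(i) The weight of $\hS\setminus\widehat{\cS'}$ is a sum of terms $D_e(z_e)$ with $z_e>0$, one for each initial segment $(z_0,\dots,z_e)$ that occurs. The zigzag of a minimal member containing $e$ gives a term $D_e(1)$. Now apply Lemma~\ref{lem:good}(i).

(ii) If $t\ge2$, let $\tau$ be the largest element of $J$ with $J\cap[\tau,e]\in\cS$. If $t=1$, let $\tau=1$. In both cases $J\cap[\tau,e]\in\cS$.

Every walk in $\hS$ has a zero before time $\tau$. For $t=1$ this holds because $z_0=0$. For $t\ge2$, a walk without such a zero is negative on $[0,\tau]$, and it lies outside $\hS$ by the maximality of $\tau$.

For $j\in J\cap[\tau,e]$, let $\mathcal C_j$ be the set of walks that are positive on $[\tau,j]$. A walk with no zero in $[\tau,e]$ lies in $\hS$ if and only if it lies in $\mathcal C_e$, because $\cS$ is an intersecting up-set containing $J\cap[\tau,e]$. For any other walk, the first zero after $\tau$ is at time $j-1$ for some $j\in J$ with $\tau<j\le e$. We say that such a walk has \emph{class} $j$ and \emph{head} $(z_0,\dots,z_{j-1})$. Let $\mathcal B_j$ be the set of walks of class $j$ with $z_\tau>0$.

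Fix $j$. For a head $x$ with a zero before $\tau$, let $\bar x$ be obtained by negating $x$ from its first zero onwards. This pairs off these heads, and exactly one head in each pair is positive at $\tau$. So $w(\mathcal B_j)$ equals the number of pairs times $D_{j-1}(0)$.

For $y\in P_{j-1}(0)$, let $\bar y$ be obtained by negating $y$ up to its last zero. This is an involution of $P_{j-1}(0)$. The concatenations $xy$ and $\bar x\bar y$ are negative before the first zero and after the last zero, and they are opposite in between. Hence $\sigma(xy)\cap\sigma(\bar x\bar y)=\emptyset$, and at most one of the two lies in $\hS$. So the number $N_x$ of $k$-walks in $\hS$ with head $x$ or $\bar x$ satisfies
\begin{equation}\label{eq:N}
N_x\le p_{j-1}(0).
\end{equation}
The continuations of a given head that lead into $\hS$ form an up-set of $\Omega_{j-1}(0)$. By Lemma~\ref{lem:corr}, the walks in $\hS$ with head $x$ or $\bar x$ have total weight at most $N_xD_{j-1}(0)/p_{j-1}(0)$. This is at most $D_{j-1}(0)$ if $j$ is good, and at most $0$ otherwise.

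Let $j_0$ be the largest element of $J\cap[\tau+1,e]$ that is not good, and let $j_0=\tau$ if there is none. Since $e$ is good, Lemma~\ref{lem:good}(ii) shows that the good elements of $J\cap[\tau+1,e]$ are exactly those above $j_0$. Summing over all classes, we obtain
\begin{equation}\label{eq:C}
w(\hS)\le w(\mathcal C_e)+\sum_{j\in J,\ j_0<j\le e}w(\mathcal B_j)=w(\mathcal C_{j_0}).
\end{equation}
If $j_0=\tau$, the right side is $w(\cZ_\tau)$. If $j_0>\tau$, it is a sum of terms $D_{j_0}(y)$ with $y>0$, so it is at most $0$ by Lemma~\ref{lem:good}(i). This proves the inequality.

Now assume (S), so that the heights $\pm2$ are always allowed and $a<0$. If $j_0>\tau$, then a walk that alternates between $1$ and $2$ on $[\tau,j_0]$ contributes a term $D_{j_0}(1)<0$. Thus $w(\hS)<0$.

Suppose that $j_0=\tau$ and that equality holds in \eqref{eq:C}. It suffices to show that $\{\tau\}\in\cS$, since this forces $\hS=\cZ_\tau$. This is clear if $\tau=e$. Otherwise $j=\tau+2$ is good, so equality holds in \eqref{eq:N} for the head $x$ of $\zeta^{\{\tau\}}$. Hence one of $xy$ and $\bar x\bar y$ lies in $\hS$ for every $y\in P_{\tau+1}(0)$. Let $y$ step down to $-1$, alternate between $-1$ and $-2$ until time $2k-t+2$, and then fall to $a$. Then $\sigma(\bar x\bar y)$ is disjoint from $J\cap[\tau,e]$, so $\bar x\bar y\notin\hS$. Therefore $\sigma(xy)=\{\tau\}$ lies in $\cS$.
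\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:char}}\label{sec:main}

\subsection{The Maximum}\label{sec:max}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n>2k-t$. By Lemma~\ref{lem:sign}, $\hS$ is optimal for some sign family $\cS$. Choose such an $\cS$ of least size. Then either $\cS=\emptyset$, or $e$ is good by Lemma~\ref{lem:refl}(i). By Lemma~\ref{lem:refl}(ii), the maximum of $w$ over admissible sets is therefore
\[
\max\big\{0,\ \max_{\tau\in J}w(\cZ_\tau)\big\}.
\]
Some extremal family is left-compressed, so the result follows from Lemma~\ref{lem:code}.

Let $n\le2k-t$. Then $\binom{[n]}k$ is feasible, with value $\binom nk$, and we may assume $\cT\ne\binom{[n]}k$. In the definition of a walk, keep only the upper restrictions $z_{m_\nu}<h_\nu$. The walks starting at $1-t$ are then the $z(X)$ with $|X\cap[m_\nu]|<r_\nu$ for all $\nu$. Lemma~\ref{lem:corr} and the formula for $\Phi(\cF)$ in Lemma~\ref{lem:code} hold with the same proofs. Taking $j=0$ and $y=y'=1-t$, we get
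\[
\Phi(\cF)-\Phi(\cT)\le\frac{|\cF|-|\cT|}{\binom nk-|\cT|}\left(\binom nk-\Phi(\cT)\right)
\]
for every left-compressed $\cF\supseteq\cT$. The fraction lies in $[0,1]$, and the result follows.
\end{proof}

\subsection{Extremal Families for $h\ge3$}

We prove Theorem~\ref{thm:char} under (S).

\begin{claim}\label{cl:1}
A left-compressed extremal family $\cF$ equals $\cT$ or some $\cF_i$, where $i=0$ if $t=1$.
\end{claim}

\begin{proof}
Let $\cU$ be optimal. By Lemmas~\ref{lem:sign} and~\ref{lem:refl}, $\cS(\cU)$ is empty or equals $\{\sigma:\tau\in\sigma\}$ for some $\tau\in J$, where $\tau=1$ if $t=1$. The same holds for $\cS'=\cS(O_j^{-1}\cU)$. We show that $\cS'=\cS(\cU)$.

If $\cS'=\{\sigma:\tau\in\sigma\}$, then $O_j\zeta^{\{\tau\}}\in\cU$. Since $O_j\zeta^{\{\tau\}}\le\zeta^{\{\tau\}}$, we get $\{\tau\}\in\cS(\cU)$, and so $\cS(\cU)=\cS'$. If $\cS'=\emptyset$, then $O_j\zeta^J\notin\cU$. Since $O_j\zeta^J\ge\zeta^J$, we get $J\notin\cS(\cU)$, and so $\cS(\cU)=\emptyset$.

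By induction, $\cS(O^{-1}\cU)=\cS(\cU)$ for every composition $O$ of maps $O_j$. Reversing the changes made in \eqref{eq:pi}, we can write any $k$-walk as $z=O\zeta^{\sigma(z)}$ for such an $O$. Hence $z\in\cU$ if and only if $\sigma(z)\in\cS(\cU)$. The set $\cU(\cF)$ is optimal by Section~\ref{sec:max}, so the claim follows from Lemma~\ref{lem:code}.
\end{proof}

Shift an arbitrary extremal family until it is left-compressed. If the result is $\cT$, then the original family contains $\cT$ and has the same size, so it equals $\cT$. Suppose that the result is $\cF_i$.

Put $M=[m]$. For a set $B$ of size $t+2i$, let $\mathcal A(B)=\{F\in\binom{[n]}k:|F\cap B|\ge t+i\}$. Call a family \emph{standard} if it has one of the following forms:
\begin{itemize}
\item $\mathcal A(B)$;
\item $\cT\cup(\cT^*\cap\mathcal A(B))$, where one of $B,M$ contains the other and $|B\triangle M|\ge h$.
\end{itemize}
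The family $\cF_i$ is standard. Indeed, if $|t+2i-m|<h$, then $|z_{t+2i}(F)-z_m(F)|<h$ for all $F$, so $\cT\subseteq\mathcal A([t+2i])\subseteq\cT^*$. The next claim undoes the shifts one at a time and so completes the proof.

\begin{claim}\label{cl:2}
If $\mathcal H$ is feasible and $\mathcal H'=s_{x,y}(\mathcal H)$ is standard, then $\mathcal H$ is standard and isomorphic to $\mathcal H'$.
\end{claim}

\begin{proof}
Write $R+x$ for $R\cup\{x\}$. Let $\cD$ consist of the $(k-1)$-sets $R$ avoiding $x$ and $y$ with $R+x\in\mathcal H'$ and $R+y\notin\mathcal H'$. For $R\in\cD$, exactly one of $R+x$ and $R+y$ lies in $\mathcal H$. Colour $R$ by $x$ or $y$ accordingly. If all colours are $x$, then $\mathcal H=\mathcal H'$. If all are $y$, then $\mathcal H$ is the image of $\mathcal H'$ under the transposition $(x\,y)$. Since $\mathcal H$ is $t$-intersecting, sets $R,R'\in\cD$ with $|R\cap R'|<t$ have the same colour.

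When $x\in B$ and $y\notin B$, we use the following notation. Put $B'=B\setminus\{x\}$, $M'=M\setminus\{x,y\}$ and $W=[n]\setminus(B+y)$. Let $\cR$ consist of the $(k-1)$-subsets $R$ of $B'\cup W$ with $|R\cap B'|=t+i-1$, and put $\tilde R=R\triangle B'$. Thus $\tilde R$ has $i$ points in $B'$ and $k-t-i$ points in $W$. If $\tilde R\cap\tilde R'=\emptyset$, then $|R\cap R'|=t-1$. For $L\subseteq B'$ or $L\subseteq W$, and a positive integer $H\equiv|L|\pmod 2$, let
\[
\cR(L,H)=\big\{R\in\cR:\big|2|\tilde R\cap L|-|L|\big|\le H\big\}.
\]
We have $|W|>2(k-t-i)$, and either $|B'|>2i$ or $i=0$. Apply Lemma~\ref{lem:conn} of the Appendix in both parts, with no restriction on the part not containing $L$. It shows that
\begin{equation}\label{eq:mono}
\text{if }\cR(L,H)\subseteq\cD,\text{ then }\cR(L,H)\text{ is monochromatic.}
\end{equation}

If $\mathcal H'=\mathcal A(B)$, then $\cD$ is empty or equals $\cR(\emptyset,2)$, and we are done. So let $\mathcal H'$ have the second form. When $x\in B$ and $y\notin B$, take $L=B'\triangle M'$. Since $B'$ and $M'$ are nested, every $R\in\cR$ satisfies
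\begin{equation}\label{eq:L}
2|\tilde R\cap L|-|L|=2|R\cap M'|-|M'|-t+1 .
\end{equation}

\textbf{Case 1:} $x,y\in M$ or $x,y\notin M$.
Then $\cD$ is empty unless $x\in B$ and $y\notin B$. In that case $\cD=\{R\in\cR:R+x\in\cT^*\setminus\cT\}$, which equals $\cR(L,h-2)$ by \eqref{eq:L}. It is monochromatic by \eqref{eq:mono}. As $(x\,y)$ fixes $M$, the family $\mathcal H$ is standard.

\textbf{Case 2:} $x\in M$ and $y\notin M$.
Every $R\in\cD$ has $m-r+t-1\le|R\cap M|\le r-1$. At the two extreme values, $R$ has colour $x$, because $\cT\subseteq\mathcal H\subseteq\cT^*$. Other members of $\cD$ exist only if $x\in B$ and $y\notin B$. By \eqref{eq:L} they lie in $\cR(L,h-1)$, and this family is contained in $\cD$.

It remains to find a member of $\cR(L,h-1)$ with $|R\cap M|=r-1$, that is, with $|\tilde R\cap L|=\lambda:=(|L|+h-1)/2$. If $B\subseteq M$, then $L\subseteq W$ and $\lambda=r-t-i\le k-t-i$. If $M\subseteq B$, then $L\subseteq B'$ and $\lambda=i-m+r\le i$. Also $|L|/2<\lambda\le|L|$, and $\tilde R$ fills at most half of each part, so its remaining points fit outside $L$. Hence such an $R$ exists. By \eqref{eq:mono} all colours are $x$, and $\mathcal H=\mathcal H'$.
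\end{proof}

\subsection{Extremal Families for $h=2$}\label{sec:h2}

Now $2r=m+t+1$. Put $Y=[m+1,n]$, $d=k-r+1$ and $p=d/|Y|$. The bound on $n$ gives $p<1/2$. Let $\Gamma$ be the graph on $\binom{[m]}{r-1}$ in which $R,R'$ are adjacent when $R\cup R'=[m]$. Taking complements shows that $\Gamma$ is a Kneser graph. It is a perfect matching if $t=1$ and is connected if $t\ge2$.

Every member of $\cT^*\setminus\cT$ has exactly $r-1$ points in $[m]$. So a feasible family $\cF$ is the same as a choice of families $\cX_R=\{F\cap Y:F\in\cF,\ F\cap[m]=R\}\subseteq\binom Yd$ that are cross-intersecting along the edges of $\Gamma$. Moreover,
\[
\Phi(\cF)=\Phi(\cT)+\sum_R\phi(\cX_R),\qquad \phi(\cX)=|\cX|-\sum_\ell c_\ell|\nabla_{n-\ell-r+1}\cX|,
\]
where $\nabla_q\cX$ is the family of $q$-subsets of $Y$ containing a member of $\cX$. Note that $\phi\big(\binom Yd\big)=\Delta$.

Let $\cF$ be extremal, and let $x_R$ be the density of $\cX_R$ in $\binom Yd$. For $d<q\le|Y|$, double counting shows that $\nabla_q\cX_R$ has density at least $x_R$. The inequality is strict if $0<x_R<1$, because the inclusion graph between the two levels is connected. Hence $\phi(\cX_R)\le x_R\Delta$.

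If $\Delta\le0$, then some such level has a positive coefficient $c_\ell$, so $\phi(\cX_R)<0$ whenever $0<x_R<1$. Emptying this $\cX_R$ would increase $\Phi$. Thus every $x_R$ is $0$ or $1$, and $\cF$ is of type (b).

Let $\Delta>0$. Let $\Delta_0\le p\Delta$ be the value of $\phi$ on a star, that is, on all $d$-sets through one point. Let $u_R$ be the image of $x_R$ under the piecewise linear map sending $0,p,1$ to $-1,0,1$. Let $\psi$ be the piecewise linear map sending $-1,0,1$ to $0,\Delta_0,\Delta$.

By the Kruskal--Katona theorem \cite{Ka,Kr}, a lexicographic initial segment minimizes all $|\nabla_q\cX|$ for given $|\cX|$. Such a segment lies in a star or contains one. Double counting inside the star, or outside it, gives
\begin{equation}\label{eq:psi}
\phi(\cX_R)\le\psi(u_R).
\end{equation}

The non-trivial eigenvalues of the Kneser graph on $\binom Yd$ have absolute value at most $p/(1-p)$ times its degree. By the standard eigenvalue bound (see, e.g., \cite{T}), cross-intersecting families of densities $x,x'$ therefore satisfy
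\begin{equation}\label{eq:hoff}
(1-p)^2xx'\le p^2(1-x)(1-x').
\end{equation}
The boundary curve is strictly convex and passes through $(0,1)$, $(p,p)$ and $(1,0)$. So $(x,x')$ is one of these three points or lies strictly below the broken line joining them. Hence $u_R+u_{R'}\le0$ on every edge, with strict inequality if $0<u_R<1$.

Conversely, take any real numbers $v_R$ with $|v_R|\le1$ and $v_R+v_{R'}\le0$ on every edge. Choose $\xi$ uniformly in $(0,1)$. Give $R$ the full family if $v_R>\xi$, the empty family if $v_R<-\xi$, and one fixed star otherwise. The result is feasible, and its expected value is $\Phi(\cT)+\sum_R\psi(v_R)$. In view of \eqref{eq:psi}, the vector $u$ maximizes $\sum_R\psi(v_R)$ among all such $v$.

Since $\psi$ is strictly increasing between $0$ and $1$, no $u_R$ lies in $(0,1)$. Let $\cP=\{R:u_R=1\}$. Its neighbours have $u_R=-1$. Let $\mathcal W$ be the set of the remaining vertices, on which $u_R\le0$. If $\mathcal W=\emptyset$, then $\cF$ is of type (b).

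Suppose that $\mathcal W\ne\emptyset$. If $\Delta_0\le0$, we gain by setting $u=1$ at one vertex of $\mathcal W$ and $u=-1$ at the others. If $t=1$, we gain by using the values $1,-1$ on an edge inside $\mathcal W$, because $2\max\{0,\Delta_0\}<\Delta$. Thus $\Delta_0>0$ and $t\ge2$, and then $u=0$ on $\mathcal W$.

Let $\alpha,\beta$ be the densities of $\cP,\mathcal W$, and put $\theta=(m-r+1)/m<1/2$. No edge joins $\cP$ to $\cP\cup\mathcal W$, so $(\alpha,\alpha+\beta)$ satisfies \eqref{eq:hoff} with $\theta$ in place of $p$. If $\alpha>0$, this point lies strictly below the broken line, which gives $\alpha/\theta+\beta<1$. The average of $\psi(u_R)$ is then
\[
\alpha\Delta+\beta\Delta_0<\max\{\theta\Delta,\Delta_0\}.
\]
But $v=0$ has average $\Delta_0$, and the vector equal to $1$ on the sets missing the point $m$ and to $-1$ elsewhere has average $\theta\Delta$. This contradiction shows that $\cP=\emptyset$, so $x_R=p$ for all $R$.

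For $|Y|>2d$, two cross-intersecting subfamilies of $\binom Yd$ of size $\binom{|Y|-1}{d-1}$ are the same star \cite{MT}. As $\Gamma$ is connected, all $\cX_R$ are the star of one point $y$. Then $\cF=\{F:|F\cap([m]\cup\{y\})|\ge r\}$ is a copy of $\cF_{r-t}$. This finishes the proof of Theorem~\ref{thm:char}.\qed

\subsection{The Unweighted Bound}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $c_{k_2}=1$ and all other weights zero. Let $k_2>k_1-t$. If $n=k_1+k_2$, then $c_{n-k}=1$ and $\cT$ is extremal. If $h=1$, then $\cT$ is the only feasible family. So let $n>k_1+k_2$ and $h\ge2$. Then $n\ge2k_1-t+2$, and $b=n-2k_2-t+1$ satisfies $a<b\le-a$.

For $j\in J$, let $N(y)$ count the walks on $[j-1,n]$ from $0$ to $y$. The function $N$ is even and non-increasing in $|y|$, since these properties survive both a further step and a symmetric truncation. Hence $D_{j-1}(0)=N(a)-N(b)\le0$, and no element of $J$ is good. By Lemma~\ref{lem:good}(i), $w(\cZ_\tau)\le0$ for all $\tau$. So \eqref{eq:J} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:code}. If $h\ge3$, then $w(\cZ_\tau)<0$ for all $\tau$, and $\cT$ is the only extremal family by Theorem~\ref{thm:char}.

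If $h=2$ and $n>k_1+k_2$, then for any $k_2$ we have
\[
\Delta=\binom{n-m}{d}-\binom{n-m}{d'},\qquad d'-d=k_2-k_1+t-1,\qquad d+d'=k_1+k_2-m<n-m .
\]
So $\Delta$ has the sign of $k_1-t+1-k_2$. When $\Delta\le0$, Section~\ref{sec:h2} shows that all extremal families are of type (b). The remaining assertions follow from $\Phi(\cF)=\Phi(\cT)+\Delta|\cP|$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:strict}
Under {\rm(S)}, if $j\in J$ is not good, then $D_j(1)<0$.
\end{lemma}

\begin{proof}
For $0\le j\le n$, let $\Sigma_j=\{y:p_j(y)>0\}$. Since $r\le k$, we have $h-a\le n-m$. Therefore $\Sigma_j$ consists of the heights with $|y-a|\le n-j$ if $j>m$, and of those with $|y|\le h-2+m-j$ if $j\le m$. So $\Sigma_j$ is an interval of heights, and it has at least two elements when $j<n$.

We show that $D_j$ never vanishes at two consecutive elements $y-1,y+1$ of $\Sigma_j$. Take a counterexample with $j$ largest. Then $j<n$, $y\in\Sigma_{j+1}$ and
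\[
D_{j+1}(y-2)=-D_{j+1}(y)=D_{j+1}(y+2).
\]
If $D_{j+1}(y)<0$, then $D_{j+1}(y+2)>0$, contrary to Lemma~\ref{lem:corr}. If $D_{j+1}(y)>0$, then $D_{j+1}(y-2)<0$, so some member of $\Omega_{j+1}(y-2)$ ends above $a$. Its minimum with a member of $P_{j+1}(y)$ shows that $y-2\in\Sigma_{j+1}$, and Lemma~\ref{lem:corr} is contradicted again. So all three values vanish. Since $D_n(a)=1$, we have $j+1<n$. Then $\Sigma_{j+1}$ contains $y-2$ or $y+2$, which contradicts the choice of $j$.

Now let $j\in J$ not be good. We know that $D_j(1)\le0$. If $D_j(1)=0$, then $D_j(-1)\le0$ because $j$ is not good, and $D_j(-1)\ge0$ by Lemma~\ref{lem:corr}. This gives two consecutive zeros, a contradiction.
\end{proof}

\begin{lemma}\label{lem:conn}
Let $|W|>2d$ or $d=0$. Let $L\subseteq W$, let $H\equiv|L|\pmod2$ be a positive integer, and put
\[
\mathcal K=\Big\{X\in\binom Wd:\big|2|X\cap L|-|L|\big|\le H\Big\}.
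\]
For every sufficiently large even $N$, any two members of $\mathcal K$ are joined by a sequence $X_0,\dots,X_N$ in $\mathcal K$ whose consecutive terms are disjoint.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Let $\Lambda$ be the set of integers $\lambda$ with $|2\lambda-|L||\le H$. It is an interval with at least two elements, symmetric about $|L|/2$.

Let $X,X'\in\mathcal K$ satisfy $|X\cup X'|\le d+1$ and $|(X\cup X')\cap L|\in\Lambda$. Choose a $d$-subset of $W\setminus(X\cup X')$ with as many points in $L$ as possible. It has $\min\{d,|L\setminus(X\cup X')|\}$ such points. This number lies in $\Lambda$, because $d\ge|X\cap L|\ge\min\Lambda$. So some member of $\mathcal K$ is disjoint from both $X$ and $X'$. In particular, taking $X=X'$, any sequence can be lengthened by two.

Any two members of $\mathcal K$ are linked inside $\mathcal K$ by exchanges of single points: first equalize $|X\cap L|$, then exchange within $L$ and within $W\setminus L$. The previous paragraph covers every such exchange, except one within $L$ when $|X\cap L|=\max\Lambda$. In that case $|X\cap L|>|L|/2$, so some point of $W\setminus L$ lies outside $X$. Replace the exchange by two exchanges through that point. The intermediate set lies in $\mathcal K$, and both new exchanges are covered.
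\end{proof}

\end{document}
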